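\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lat}{\ell\mathbb Z^3}
\newcommand{\bx}{\mathsf x}
\newcommand{\by}{\mathsf y}
\newcommand{\bz}{\mathsf z}
\begin{document}

\begin{center}
{\LARGE\bf Least decoherence for classical channel models\\[2mm] with Newtonian interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
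\emph{We determine how much decoherence is needed if an interaction between arbitrarily many static bodies is not to entangle them. The noise may be any position dependent Lindblad term, Gaussian or not. For $N$ bodies with two paths each we find the exact set of attainable decoherence rates. For identical masses with Newtonian interaction we prove that the decoherence rate, maximized over the positions of the other bodies, grows at least linearly with the size of the superposition, and we find the best constant. No saturating law, in particular not that of Di\'osi and Penrose, is therefore compatible with a classical channel, however far apart the bodies are kept.}

\medskip
\textbf{Key words:} open quantum system, Lindblad equation, separable state, LOCC, gravitational decoherence, Di\'osi--Penrose model

\section{Introduction}

A force is said to act through a \emph{classical channel} if the evolution it causes can be carried out by local operations and classical communication (LOCC). Such a force cannot create entanglement, and the experiments proposed in \cite{Bo,MV} ask whether gravity is of this kind. A classical channel must acquire information on the positions of the bodies, and so it decoheres them. We study the problem of finding the \emph{least decoherence} with which any classical channel can reproduce Newton's law for an arbitrary number of bodies.

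For \emph{two parties} much is known. Kafri and Taylor \cite{KT} derived a noise inequality for linear forces, and a matching measurement and feedback model was given in \cite{KTM}. Fabiano, Fujita, Matsumura and Carney \cite{FFMC} recently obtained two-body thresholds for general position dependent Lindblad operators. Further bipartite results are in \cite{Br,FV,LMC}. Let the bodies have mass $m$ and distance at least $\ell$, and put $g=Gm^2/\hbar$. Applied to pairs of bodies, these thresholds never demand a rate of larger order than $g/\ell$, whatever the size of the superposition.

For \emph{many bodies} the available results concern particular models. Pairwise measurement and feedback conflicts with atom interferometry \cite{ACMZ}. Models in which one record is fed back to all bodies were built in \cite{KMT,TD1,KN}, see also \cite{GCB}. Tilloy and Di\'osi \cite{TD2} minimized the decoherence among models that monitor the mass density. They arrived at the Di\'osi--Penrose (DP) law \cite{Di,Pe}, whose rate \emph{saturates} for large superpositions. This law also respects the trade-off of \cite{OSSW} for hybrid classical-quantum dynamics. Trillo and Navascu\'es \cite{TN} showed that the DP model does entangle two bodies, but in the geometries they examined only at distances below about $2.2$ smearing lengths. This leaves open whether the DP law, or any other saturating law, can belong to a classical channel when the bodies are well separated. To our knowledge there has been no model independent bound that uses more than two parties.

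We shall prove that the answer is negative, and we identify the correct law. Let $\Gamma^*(a)$ be the rate at which a body loses its coherence over a displacement $a$, maximized over the positions of the other bodies on the lattice $\Lat$. Let $\gamma$ bound this rate for one lattice step. Then every non-entangling dynamics that depends only on the mass distribution and gives the Newtonian phases satisfies
\begin{equation}\label{main}
\liminf_{|a|\to\infty}\frac{\Gamma^*(a)}{|a|}\ \ge\ \frac{\pi}{2}\,\frac{g^2}{\gamma\,\ell^3},
\end{equation}
and the constant $\pi/2$ cannot be improved. Half of this bound holds if one only requires positive partial transposes. For a fixed number $N$ of bodies with two paths each, we solve the problem exactly. For instance, the optimal rate for $N$ bodies that may overlap is $\sqrt{N-1}$ times the DP rate.

Our bodies are static, and the noise is a function of their positions. We assume that a one-body interferometer shows the Newtonian phase. This is more than the mean force condition of \cite{FFMC}, but it holds for the DP model and for the feedback models considered below.

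The proofs rest on two observations. First, what a separable evolution learns about different bodies is uncorrelated. We express this by a covariance argument in the spirit of \cite{WW,GHGE}, applied to first order in time as in \cite{BFP,KT,TN}. Second, if two identical bodies trade their paths, a large displacement of each may change the mass distribution by only two lattice steps. Hence the information gained about a large displacement is controlled by $\gamma$.

Section \ref{s2} introduces the master equation and the LOCC models used for comparison. Section \ref{s3} treats a fixed number of bodies. In section \ref{s4} we derive a lower bound for identical bodies and a general pair potential. Section \ref{s5} contains the proof of \eqref{main} and of its optimality. Two lattice sums are evaluated in the appendix.

\section{The master equation}\label{s2}

From now on $\hbar=1$.

\begin{definition}
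An \emph{experiment} with $N$ bodies is given by finite sets $S_1,\dots,S_N\subset\R^3$ of possible positions. Its Hilbert space is $\bigotimes_j\mathbb C^{S_j}$, with basis labelled by the configurations $z\in S:=\prod_jS_j$. A state is \emph{separable} if it is a convex combination of products of $N$ pure states. It is \emph{PPT} if its partial transpose with respect to every subset of the bodies is positive.
\end{definition}

Separable states are PPT \cite{Pr}, and LOCC channels preserve separability. We consider the equation
\begin{equation}\label{me}
\frac{d}{dt}\rho=\mathcal L\rho:=-i[h,\rho]+\sum_k\Big(L_k\rho L_k^*-\frac12L_k^*L_k\rho-\frac12\rho L_k^*L_k\Big).
\end{equation}
Here $h:S\to\R$ and the square summable sequence $L=(L_k)$ are arbitrary functions of the whole configuration, acting by multiplication. In terms of matrix elements,
\begin{equation}\label{kernel}
(\mathcal L\rho)(z,z')=-\big(\Gamma(z,z')+i\,\Omega(z,z')\big)\rho(z,z'),
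\end{equation}
with the \emph{decoherence rate} and the \emph{phase rate}
\[
\Gamma(z,z')=\frac12\|L(z)-L(z')\|^2,\qquad
\Omega(z,z')=h(z)-h(z')-\im\sum_kL_k(z)\overline{L_k(z')}.
\]
Thus $\Gamma$ is symmetric and $\Omega$ is antisymmetric. Any four configurations satisfy
\begin{equation}\label{quad}
\Gamma(z^1,z^3)+\Gamma(z^2,z^4)\le\Gamma(z^1,z^2)+\Gamma(z^2,z^3)+\Gamma(z^3,z^4)+\Gamma(z^4,z^1),
\end{equation}
because the difference of the two sides is $\frac12\|L(z^1)-L(z^2)+L(z^3)-L(z^4)\|^2$.

\begin{definition}\label{rep}
Let $V_{ij}$ be real pair potentials and $U(z):=\sum_{i<j}V_{ij}(z_i,z_j)$. Equation \eqref{me} \emph{reproduces} these potentials if
\[
\Omega(z,z')=U(z)-U(z')
\]
whenever $z$ and $z'$ differ in the position of a single body.
\end{definition}

It does not matter whether this phase comes from $h$ or from the dissipative part.

\begin{example}\label{dp}
The DP model with smearing length $\sigma>0$ has the pair potential
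\[
V_\sigma(x)=-g\,\frac{\erf(|x|/2\sigma)}{|x|},
\]
cf.\ \cite{TD1,TN}. Since $-V_\sigma$ is positive definite, there is a map $\Psi$ into a real separable Hilbert space with $\langle\Psi(x),\Psi(y)\rangle=-V_\sigma(x-y)$. The model is \eqref{me} with $h=U$ and $L(z)=\sum_j\Psi(z_j)$. Displacing one body by $a$ gives the rate
\begin{equation}\label{dprate}
\Gamma_{DP}(a)=\frac12\|\Psi(a)-\Psi(0)\|^2=V_\sigma(a)-V_\sigma(0)\le\frac{g}{\sqrt\pi\,\sigma}.
\end{equation}
\end{example}

Our upper bounds use the known measurement and feedback construction \cite{WM,KTM,DT}. For static bodies it has a short proof.

\begin{lemma}\label{locc}
Let $c=(c_k)$ and $F^j=(F^j_k)$ be real square summable sequences of functions. Suppose that each $c_k$ depends on one position $z_{j(k)}$ only, and $F^j$ on $z_j$ only. Put $F=\sum_jF^j$, $L=c-iF$ and $h=\langle c,F\rangle$. Then $e^{t\mathcal L}$ is LOCC for all $t\ge0$, and
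\begin{equation}\label{fb}
\Gamma(z,z')=\frac12\|c-c'\|^2+\frac12\|F-F'\|^2,\qquad \Omega(z,z')=\langle c+c',F-F'\rangle,
\end{equation}
where a prime denotes evaluation at $z'$.
\end{lemma}

\begin{proof}
Formula \eqref{fb} follows by inserting $L$ and $h$. Let $B_k$ be independent centred Gaussian variables of variance $t$, and set
\[
K_j(z_j):=\exp\Big(\sum_{k:\,j(k)=j}(c_kB_k-tc_k^2)-i\sum_kF_k^jB_k\Big),\qquad K:=\prod_jK_j.
\]
The series converge almost surely. Gaussian integration gives
\[
\E\,K(z)\overline{K(z')}=\exp\Big(\frac t2\sum_k(L_k+\overline{L_k'})^2-t\|c\|^2-t\|c'\|^2\Big)=e^{-t(\Gamma+i\Omega)(z,z')},
\]
so $e^{t\mathcal L}\rho=\E\,K\rho K^*$. Since $\E|K_j|^2=1$, the moduli $|K_j|$ define a measurement on body $j$ with outcome $(B_k)_{j(k)=j}$. The phases of the $K_j$ are local unitaries, applied after the outcomes have been broadcast.
\end{proof}

If $\beta(z,z'):=\langle c(z),F(z')\rangle$ is symmetric, \eqref{fb} gives
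\begin{equation}\label{sym}
\Omega(z,z')=\beta(z,z)-\beta(z',z').
\end{equation}
Adding one-body terms to $h$ only changes the local phases, so it preserves the LOCC property.

\section{Least decoherence for a fixed number of bodies}\label{s3}

In a \emph{two-path experiment} each body has two positions, $S_j=\{x_j^+,x_j^-\}$. We label configurations by signs $s\in\{\pm1\}^N$. We write $s^j$ and $s^{ij}$ for $s$ with the indicated signs reversed, and $\langle\cdot\rangle$ for the uniform average over $s$. The Pauli operators are
\[
X_j|s\rangle=|s^j\rangle,\qquad Y_j|s\rangle=is_j|s^j\rangle,\qquad Z_j|s\rangle=s_j|s\rangle.
\]
Let $\rho_0$ be the pure product state with $\rho_0(s,s')=2^{-N}$, and let $\rho_t=e^{t\mathcal L}\rho_0$. Our lower bounds need only one of the following conditions.

\textbf{(S)} $\rho_{t_n}$ is separable for some sequence $t_n\searrow0$.

\textbf{(P)} $\rho_{t_n}$ is PPT for some sequence $t_n\searrow0$.

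Every non-entangling semigroup satisfies (S), and (S) implies (P). For $i\ne j$ we define the couplings, the \emph{mean rates} and the \emph{exchange rates} by
\begin{align*}
J_{ij}&:=\frac12\sum_{r,r'=\pm}rr'\,V_{ij}(x_i^r,x_j^{r'})=:J_{ji}\quad(i<j),\\
\Gamma_j&:=\big\langle\Gamma(s,s^j)\big\rangle,\qquad
\Gamma_{ij}:=\big\langle(1-s_is_j)\Gamma(s,s^{ij})\big\rangle.
\end{align*}
So $\Gamma_{ij}$ is the average of $\Gamma(s,s^{ij})$ over the configurations with $s_i=-s_j$. Up to one-body terms and a constant,
\begin{equation}\label{ising}
U(s)=\frac12\sum_{i<j}J_{ij}s_is_j.
\end{equation}

\begin{lemma}\label{first}
Let \eqref{me} reproduce the potentials $V_{ij}$. Then for $i\ne j$ and $t\to0$,
\begin{align*}
&\tr(X_j\rho_t)=1-t\Gamma_j+o(t),&&\tr(Z_iZ_j\rho_t)=0,\\
&\tr(Z_iY_j\rho_t)=tJ_{ij}+o(t),&&\tr\big((X_iX_j+Y_iY_j)\rho_t\big)=1-t\Gamma_{ij}+o(t).
\end{align*}
\end{lemma}

\begin{proof}
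The values at $t=0$ are clear, and the diagonal of $\rho_t$ is constant. By \eqref{kernel}, the remaining three derivatives at $t=0$ are
\[
-\big\langle(\Gamma+i\Omega)(s,s^j)\big\rangle,\quad
-\big\langle is_is_j(\Gamma+i\Omega)(s,s^j)\big\rangle,\quad
-\big\langle(1-s_is_j)(\Gamma+i\Omega)(s,s^{ij})\big\rangle.
\]
Their imaginary parts cancel under $s\mapsto s^j$, respectively $s\mapsto s^{ij}$. Finally, $\langle s_is_j\Omega(s,s^j)\rangle=J_{ij}$ by definition \ref{rep} and \eqref{ising}.
\end{proof}

\begin{remark}
Only this first order expansion enters our lower bounds. They therefore persist if a sum $H_0$ of one-body Hamiltonians is added to \eqref{me}. Indeed, $e^{itH_0}\rho_te^{-itH_0}$ then has the same expansion as before, and it is separable or PPT exactly when $\rho_t$ is.
\end{remark}

The next proposition is our basic estimate. The number $\lambda_j$ in it can be read as the rate at which information on the path of body $j$ is acquired.

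\begin{proposition}\label{key}
Let \eqref{me} reproduce the potentials $V_{ij}$ and satisfy \emph{(S)}. Then there are $\lambda_1,\dots,\lambda_N\ge0$ with the following properties.

\emph{\textbf{(a)}} With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$,
\begin{equation}\label{region}
2\Gamma_j\ \ge\ \lambda_j+\sum_{i\ne j}\frac{J_{ij}^2}{\lambda_i},\qquad j=1,\dots,N.
\end{equation}
\emph{\textbf{(b)}} For $i\neq j$ we have $\lambda_i+\lambda_j\le2\Gamma_{ij}$.
\end{proposition}

\begin{proof}
For $t=t_n$, write $\rho_t$ as the expectation of a random pure product state. Let $(\bx_j,\by_j,\bz_j)$ be the Bloch vector of its $j$-th factor. Then $\tr(X_j\rho_t)=\E\,\bx_j$, $\tr(Z_iY_j\rho_t)=\E\,\bz_i\by_j$, and so on. Moreover
\begin{equation}\label{bloch}
\by_j^2+\bz_j^2=1-\bx_j^2\le2(1-\bx_j).
\end{equation}
By lemma \ref{first}, $t_n^{-1}\E\,\bz_j^2$ is bounded. We pass to a subsequence along which it converges for every $j$, and call the limit $\lambda_j$.

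\emph{Part (a):} Fix $j$ and real numbers $\alpha_i$, $i\ne j$. Lemma \ref{first} gives $\E\,\bz_i\bz_k=0$ for $i\ne k$. Together with \eqref{bloch} this yields
\[
0\le\E\Big(\by_j-\sum_{i\ne j}\alpha_i\bz_i\Big)^2
\le2\,\E(1-\bx_j)-\E\,\bz_j^2-2\sum_{i\ne j}\alpha_i\E\,\bz_i\by_j+\sum_{i\ne j}\alpha_i^2\,\E\,\bz_i^2.
\]
Dividing by $t_n$ and passing to the limit, we obtain
\begin{equation}\label{lin}
2\Gamma_j\ge\lambda_j+\sum_{i\ne j}\big(2\alpha_iJ_{ij}-\alpha_i^2\lambda_i\big).
\end{equation}
The supremum over the $\alpha_i$ is \eqref{region}.

\emph{Part (b):} By the Cauchy--Schwarz inequality,
\[
\bx_i\bx_j+\by_i\by_j\le\sqrt{(1-\bz_i^2)(1-\bz_j^2)}\le1-\frac12(\bz_i^2+\bz_j^2).
\]
Take expectations and use the last expansion in lemma \ref{first}.
\end{proof}

Condition \eqref{region} is also sufficient.

\begin{theorem}\label{thmN}
Let a two-path experiment, potentials $V_{ij}$ and numbers $\Gamma_1,\dots,\Gamma_N$ be given. The following are equivalent.

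\emph{\textbf{(a)}} Some equation \eqref{me} with mean rates $\Gamma_j$ reproduces the potentials and satisfies \emph{(S)}.

\emph{\textbf{(b)}} There are $\lambda_j\ge0$ satisfying \eqref{region}.

\emph{\textbf{(c)}} Some equation \eqref{me} with mean rates $\Gamma_j$ reproduces the potentials and generates LOCC channels.

In particular, the least possible total rate is
\begin{equation}\label{total}
\min\sum_j\Gamma_j=\sum_i\Big(\sum_{j\ne i}J_{ij}^2\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by proposition \ref{key}. Assume (b). If $\lambda_i=0$, then $J_{ij}=0$ for all $j$. For each $i$ with $\lambda_i>0$ we take in lemma \ref{locc}
\[
c_i(s)=\frac{\sqrt{\lambda_i}}2\,s_i,\qquad F_i(s)=\frac1{2\sqrt{\lambda_i}}\sum_{j\ne i}J_{ij}s_j.
\]
Then $\beta(s,s')=\frac14\sum_{i\ne j}J_{ij}s_is_j'$ is symmetric. By \eqref{sym} and \eqref{ising}, the potentials are reproduced once one-body terms are added to $h$. By \eqref{fb}, $2\Gamma(s,s^j)$ equals the right hand side of \eqref{region}. A slack $\delta_j\ge0$ in \eqref{region} is filled by one more component, with $c=\frac12\sqrt{\delta_j}\,s_j$ and $F=0$. This proves (c).

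Now put $R_i^2=\sum_{j\ne i}J_{ij}^2$. Summing \eqref{region} gives $2\sum_j\Gamma_j\ge\sum_i(\lambda_i+R_i^2/\lambda_i)\ge2\sum_iR_i$. Equality is attained for $\lambda_i=R_i$.
\end{proof}

For $N=2$, formula \eqref{total} is the known threshold $\Gamma_1+\Gamma_2\ge2|J_{12}|$, cf.\ \cite{FFMC,Br}. For the smeared Newtonian potential we obtain the following.

\begin{corollary}\label{sqrt}
Consider $N\ge2$ distinguishable bodies with the pair potential $V_\sigma$.

\emph{\textbf{(a)}} Let $S_j=\{0,a\}$ for all $j$, with $a\neq0$. If \eqref{me} reproduces $V_\sigma$ and satisfies \emph{(S)}, then $\frac1N\sum_j\Gamma_j\ge\sqrt{N-1}\;\Gamma_{DP}(a)$.

\emph{\textbf{(b)}} There is one choice of $h$ and $L$ on $(\R^3)^N$ which, in every experiment, reproduces $V_\sigma$ and generates LOCC channels, and for which displacing one body by $a$ has the rate $\sqrt{N-1}\;\Gamma_{DP}(a)$ for all $a$.
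\end{corollary}

\begin{proof}
In (a) we have $|J_{ij}|=\Gamma_{DP}(a)$, and \eqref{total} applies. For (b) we use lemma \ref{locc} with $N$ copies of the Hilbert space of example \ref{dp}. The $j$-th components are
\[
c_j=\sqrt\kappa\,\Psi(z_j),\qquad F_j=-\frac1{2\sqrt\kappa}\sum_{i\ne j}\Psi(z_i).
\]
Then $\beta(z,z')=\frac12\sum_{i\ne j}V_\sigma(z_j-z_i')$ is symmetric and $\beta(z,z)=U(z)$. By \eqref{fb} the rate is $\big(\kappa+\frac{N-1}{4\kappa}\big)\Gamma_{DP}(a)$. Choose $\kappa=\frac12\sqrt{N-1}$.
\end{proof}

Thus the DP rate is optimal for exactly two bodies, and no bound uniform in $N$ is possible if the bodies may overlap. From now on we keep them apart.

\section{Decoherence estimates for identical bodies}\label{s4}

Fix $\ell>0$ and put $e:=(\ell,0,0)$. Let $V$ be an even real function on $\Lat\setminus\{0\}$.

\begin{definition}\label{theory}
A \emph{theory} assigns to each finite set $A\subset\Lat$ a real number $h(A)$ and a square summable sequence $L(A)$. In an experiment with pairwise disjoint sets $S_j\subset\Lat$, it defines an equation \eqref{me} by evaluating $h$ and $L$ at $A=\{z_1,\dots,z_N\}$. The theory \emph{reproduces} $V$ if all these equations reproduce $V_{ij}(x,y)=V(x-y)$. It satisfies (S), respectively (P), if all such two-path experiments do. For $a\in\Lat\setminus\{0\}$ we set
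\[
\Gamma^*(a):=\sup\big\{\Gamma(A\cup\{x\},A\cup\{x+a\}):\ A\text{ finite},\ x,x+a\notin A\big\}.
\]
\end{definition}

The definition says that the dynamics depends only on the mass distribution, and not on which body sits where. A model on $\R^3$ with this property, such as example \ref{dp}, restricts to a theory on every lattice. If $L$ is a sum of one-body terms, $\Gamma^*(a)$ only involves the rates of an isolated body.

We first extract from section \ref{s3} an estimate in which the sources enter only through their exchange rates, and we extend it to PPT states. Throughout, $\nu=1$ if (S) is assumed and $\nu=2$ if only (P) is assumed.

\begin{proposition}\label{blocks}
Consider a two-path experiment with a probe, labelled $0$, and further bodies that are partitioned into pairs $b=\{i,j\}$. Put $w_b:=J_{0i}+J_{0j}$ and $\Gamma_b:=\Gamma_{ij}$. If \eqref{me} reproduces the potentials and satisfies \emph{(S)} or \emph{(P)}, then for all real $\alpha_b$,
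\begin{equation}\label{blk}
\Gamma_0\ge\sum_b\big(\alpha_bw_b-\nu\,\alpha_b^2\,\Gamma_b\big).
\end{equation}
\end{proposition}

\begin{proof}
Under (S), use \eqref{lin} for the probe, with $\alpha_i=\alpha_j=\alpha_b$ on each pair, and then proposition \ref{key}(b). Now assume (P).

\emph{Step 1:} For $b=\{i,j\}$ let $M_b:=Z_i+Z_j$ and $T_b:=Y_iX_j+X_iY_j$. Define
\[
O_0:=Y_0+iZ_0,\qquad O_b:=M_b-iT_b,\qquad O:=O_0-\sum_b\alpha_bO_b.
\]
The Pauli relations give $M_b^2=T_b^2=2+2Z_iZ_j$ and $[M_b,T_b]=-4i(X_iX_j-Y_iY_j)$. Hence
\[
O_0^*O_0=2(1-X_0),\qquad O_b^*O_b=4(1+Z_iZ_j-X_iX_j+Y_iY_j).
\]

\emph{Step 2:} From each pair choose one body, uniformly and independently. Let $\Theta$ be the partial transposition of the chosen bodies. It reverses the sign of their operators $Y$ and fixes $X$ and $Z$. The two choices in the pair $b$ turn $T_b$ into opposite operators. Thus both $\Theta(O_b)$ and $\Theta(O_b^*)$ have mean $M_b$. Since different pairs act on different tensor factors and are treated independently, the mean of $\Theta(O^*O)$ is
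\begin{align*}
\mathcal W={}&2(1-X_0)-2\sum_b\alpha_bY_0M_b+\sum_{b\ne b'}\alpha_b\alpha_{b'}M_bM_{b'}\\
&+4\sum_{b=\{i,j\}}\alpha_b^2\,(1+Z_iZ_j-X_iX_j-Y_iY_j).
\end{align*}

\emph{Step 3:} If $\rho$ is PPT, then $\tr(\Theta(O^*O)\rho)=\tr(O^*O\,\Theta(\rho))\ge0$. Hence $\tr(\mathcal W\rho_{t_n})\ge0$. On the other hand, lemma \ref{first} gives
\[
\tr(\mathcal W\rho_t)=t\Big(2\Gamma_0-2\sum_b\alpha_bw_b+4\sum_b\alpha_b^2\Gamma_b\Big)+o(t).
\]
This proves \eqref{blk} with $\nu=2$.
\end{proof}

We now choose the positions of the sources. For $a\in\Lat\setminus\{0\}$ and $y\neq0,a$ let
\[
W_a(y):=V(y)-V(y-a).
\]
The lattice is partitioned into the \emph{dimers} $\{p,p+e\}$ with $p_1\in2\ell\mathbb Z$. Let $\mathcal P_a$ be the family of dimers contained in $\{y\ne0:\ |y|<|y-a|\}$. For a set $P$ of sites we write $W_a(P):=\sum_{y\in P}W_a(y)$.

\begin{proposition}\label{lower}
Let a theory reproduce $V$ and satisfy \emph{(S)} or \emph{(P)}. If $\Gamma^*(e)\le\gamma$ with $0<\gamma<\infty$, then for all $a\in\Lat\setminus\{0\}$,
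\begin{equation}\label{nonas}
\Gamma^*(a)\ \ge\ \frac1{8\nu\gamma}\sum_{P\in\mathcal P_a}W_a(P)^2.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat a finite subfamily $\{P_b\}$ of $\mathcal P_a$.

\emph{Step 1: The experiments.} The probe has $x_0^+=0$ and $x_0^-=a$. Write $P_b=\{p,p+e\}$, and let
\[
Q_b:=a-P_b=\{q,q+e\},\qquad q=a-p-e.
\]
The sets $Q_b$ lie in $\{y\ne a:\ |y|>|y-a|\}$. Hence all the sets $P_b$, $Q_b$ and $\{0,a\}$ are pairwise disjoint. On $P_b\cup Q_b$ we place two bodies $i,j$ in one of two arrangements:
\begin{align*}
\varepsilon_b=1:&\quad(x_i^+,x_i^-)=(p,\,q),&&(x_j^+,x_j^-)=(p+e,\,q+e),\\
\varepsilon_b=2:&\quad(x_i^+,x_i^-)=(p,\,q+e),&&(x_j^+,x_j^-)=(p+e,\,q).
\end{align*}
Each choice of $\varepsilon=(\varepsilon_b)$ defines a two-path experiment, and in each of them $\Gamma_0\le\Gamma^*(a)$.

\emph{Step 2: The couplings.} As $V$ is even, we have $J_{0i}=\frac12(W_a(x_i^+)-W_a(x_i^-))$ and $W_a(a-y)=-W_a(y)$. Therefore
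\[
w_b=\frac12\big(W_a(P_b)-W_a(Q_b)\big)=W_a(P_b),
\]
independently of $\varepsilon$.

\emph{Step 3: The exchange rates.} Fix $b$ and the arrangements of the other pairs. Let $C$ be the set of sites occupied by all bodies except $i$ and $j$. For uniformly random signs, the law of $C$ does not depend on $\varepsilon_b$. Consider
\begin{align*}
A^1&=C\cup\{p,q\},& A^2&=C\cup\{p+e,q\},\\
A^3&=C\cup\{p+e,q+e\},& A^4&=C\cup\{p,q+e\}.
\end{align*}
The two configurations with $s_i=-s_j$ occupy $A^2$ and $A^4$ if $\varepsilon_b=1$. They occupy $A^1$ and $A^3$ if $\varepsilon_b=2$. So $\Gamma_b$ is the average over $C$ of $\Gamma(A^2,A^4)$ in the first case, and of $\Gamma(A^1,A^3)$ in the second.

Cyclically consecutive sets $A^k$ differ by moving one body by $\pm e$. Thus \eqref{quad} gives
\[
\Gamma(A^1,A^3)+\Gamma(A^2,A^4)\le4\gamma.
\]
Consequently, the mean of $\Gamma_b$ over all choices of $\varepsilon$ is at most $2\gamma$.

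\emph{Step 4:} We average \eqref{blk} over $\varepsilon$, with $\alpha_b$ independent of $\varepsilon$. This gives
\[
\Gamma^*(a)\ge\sum_b\big(\alpha_bW_a(P_b)-2\nu\gamma\,\alpha_b^2\big).
\]
The choice $\alpha_b=W_a(P_b)/(4\nu\gamma)$ yields \eqref{nonas}.
\end{proof}

\section{The linear growth law for Newtonian interaction}\label{s5}

It remains to evaluate the right hand side of \eqref{nonas}, and to compare it with a model.

\begin{lemma}\label{sums}
Let $g>0$. Then the following hold as $|a|\to\infty$ in $\Lat$.

\emph{\textbf{(a)}} If $V$ is even and $|x|V(x)\to-g$ at infinity, then
\[
\liminf\frac1{|a|}\sum_{P\in\mathcal P_a}W_a(P)^2\ge\frac{4\pi g^2}{\ell^3}.
\]
\emph{\textbf{(b)}} If $V(x)=-g/|x|$ for $x\ne0$ and $V(0):=0$, then
\[
\lim\frac1{|a|}\sum_{y\in\Lat}W_a(y)^2=\frac{4\pi g^2}{\ell^3}.
\]
\end{lemma}

The proof is given in the appendix. We arrive at the main result.

\begin{theorem}\label{thm}
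Let $g,\ell>0$.

\emph{\textbf{(a)}} Let $V$ be even, with $|x|V(x)\to-g$ at infinity. Let a theory reproduce $V$, and let $\Gamma^*(e)\le\gamma$ with $0<\gamma<\infty$. If the theory satisfies \emph{(S)}, then
\[
\liminf_{|a|\to\infty}\frac{\Gamma^*(a)}{|a|}\ge\frac\pi2\,\frac{g^2}{\gamma\ell^3}.
\]
If it only satisfies \emph{(P)}, the same holds with $\pi/4$ in place of $\pi/2$.

\emph{\textbf{(b)}} Let $V(x)=-g/|x|$. For every $\kappa>0$ there is a theory which reproduces $V$, generates LOCC channels in every experiment, and satisfies
\[
\Gamma^*(e)=\kappa+\frac{C_0\,g^2}{\kappa\ell^2},\qquad
\lim_{|a|\to\infty}\frac{\Gamma^*(a)}{|a|}=\frac\pi2\,\frac{g^2}{\kappa\ell^3},
\]
where $C_0$ is an absolute constant. Letting $\kappa\to\infty$ shows that $\pi/2$ is the best constant in \emph{(a)}.
\end{theorem}

\begin{proof}
\emph{Part (a):} Combine proposition \ref{lower} with lemma \ref{sums}(a).

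\emph{Part (b):} We monitor the occupation of each site and feed back the resulting potential, as in the models of \cite{KMT,TD1}. Put $V(0):=0$. For $y\in\Lat$ define
\[
c_y(A)=\sqrt\kappa\;\mathbf 1_A(y),\qquad F_y(A)=\frac1{2\sqrt\kappa}\sum_{x\in A}\big(V(y-x)-V(y)\big).
\]
Each summand is $O(|y|^{-2})$, so $F(A)$ is square summable. Set $L=c-iF$ and $h=\langle c,F\rangle$. In an experiment the sets $S_j$ are disjoint, so $c_y$ depends on the position of at most one body. Hence lemma \ref{locc} applies.

Let $|A|=|A'|$, and write $n=\mathbf 1_A$, $n'=\mathbf 1_{A'}$. Then $F-F'=V*(n-n')/(2\sqrt\kappa)$, and \eqref{fb} gives
\[
\Omega(A,A')=\frac12\langle n+n',V*(n-n')\rangle=\frac12\langle n,V*n\rangle-\frac12\langle n',V*n'\rangle.
\]
So $V$ is reproduced. Also by \eqref{fb}, displacing one body by $a$ has the rate
\[
\Gamma^*(a)=\kappa+\frac1{8\kappa}\sum_{y\in\Lat}W_a(y)^2,
\]
wherever the other bodies are. For $a=e$ the sum is a constant multiple of $g^2/\ell^2$, by scaling. The limit follows from lemma \ref{sums}(b).
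\end{proof}

\begin{corollary}
Let $V$ be as in theorem \ref{thm}(a). Let a theory reproduce $V$, with $\Gamma^*(e)<\infty$ and $\Gamma^*(a)=o(|a|)$. Then there is a two-path experiment, with all positions at mutual distance at least $\ell$, in which $\rho_t$ fails to be PPT for all sufficiently small $t>0$. In particular this holds for the DP model, for every $\sigma>0$ and every $\ell>0$.
\end{corollary}

\begin{proof}
By theorem \ref{thm}(a), condition (P) fails in some experiment, and this is the assertion. For the DP model, $|x|V_\sigma(x)\to-g$ and $\Gamma^*=\Gamma_{DP}$ is bounded by \eqref{dprate}.
\end{proof}

The finite range of entanglement generation found in \cite{TN} is therefore a two-body effect. With enough bodies, the DP model entangles at any prescribed minimal distance.

\begin{remark}
For general noise, the supremum over the other bodies in definition \ref{theory} cannot be omitted. Let $V$ be Newtonian with $V(0)=0$. Choose an odd real $f\in C_0^\infty(\R)$ with $f(v)=v$ for $|v|\le2\|V\|_\infty$. By Fourier inversion, $f(v)=\int\sin(\tau v)\,r(\tau)\,d\tau$ with $r$ real, odd and integrable. As $r$ is odd, we may replace it by $\mu:=2\max(r,0)$. Put $\kappa=\int\mu$ and $h=0$, and define $L(A)$ in the separable Hilbert space $L^2(\Lat\times\R)$ by
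\[
L_{y,\tau}(A)=\sqrt{\mu(\tau)}\;\mathbf 1_A(y)\exp\Big(-i\tau\sum_{x\in A}V(x-y)\Big).
\]
Then $\Omega(A\cup\{x\},A\cup\{x'\})=\sum_{y\in A}f\big(V(x-y)-V(x'-y)\big)$, so $V$ is reproduced. In every experiment the $L_{y,\tau}$ are product operators, and $\|L\|^2=\kappa N$ is constant. Expanding the exponential shows that $e^{t\mathcal L}$ preserves separability. An isolated body has the rate $\kappa$ for every displacement. In this model, the linear growth required by theorem \ref{thm} appears only in the presence of other masses.
\end{remark}

\section{Appendix: Proof of Lemma \ref{sums}}

It suffices to consider sequences with $|a|\to\infty$ and $u_a:=a/|a|\to u$. Let
\[
\omega(\xi):=\frac1{|\xi|}-\frac1{|\xi-u|}.
\]
By Plancherel's theorem,
\[
\int_{\R^3}\omega^2\,d\xi=\frac1{(2\pi)^3}\int_{\R^3}\frac{16\pi^2}{|k|^4}\,2(1-\cos k\cdot u)\,dk
=16\int_0^\infty\Big(1-\frac{\sin r}r\Big)\frac{dr}{r^2}=4\pi.
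\]
The reflection $\xi\mapsto u-\xi$ changes the sign of $\omega$. So the half-space $\mathcal H:=\{|\xi|<|\xi-u|\}$ carries half of this integral.

To each site $y$ we attach the half-open cube of side $\ell/|a|$ centred at $y/|a|$. These cubes tile $\R^3$. If $y/|a|\to\xi\notin\{0,u\}$, the assumption on $V$ gives
\begin{equation}\label{pt}
\frac{|a|}g\,W_a(y)\to-\omega(\xi).
\end{equation}

\emph{Part (a):} Let $\phi_a$ equal $|a|W_a(P)/g$ on the two cubes of each $P\in\mathcal P_a$, and let it vanish elsewhere. Then
\[
\sum_{P\in\mathcal P_a}W_a(P)^2=\frac{g^2|a|}{2\ell^3}\int\phi_a^2\,d\xi.
\]
For $\xi\in\mathcal H\setminus\{0\}$, the dimer whose cubes contain $\xi$ eventually belongs to $\mathcal P_a$. Hence $\phi_a(\xi)\to-2\omega(\xi)$ by \eqref{pt}. Fatou's lemma gives $\liminf\int\phi_a^2\ge4\int_{\mathcal H}\omega^2=8\pi$, as required.

\emph{Part (b):} Let $f_a$ equal $|a|W_a(y)/g$ on the cube of $y$. Then
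\[
\sum_yW_a(y)^2=\frac{g^2|a|}{\ell^3}\int f_a^2\,d\xi,
\]
and $f_a\to-\omega$ almost everywhere by \eqref{pt}. For $\xi$ in the cube of $y$ we have $\big||a|\xi-y\big|\le\ell$. So $|a||\xi|\le2|y|$ if $y\ne0$, and likewise $|a||\xi-u_a|\le2|y-a|$ if $y\ne a$. Since $V(0)=0$, we get in all cases
\[
|f_a(\xi)|\le\frac2{|\xi|}+\frac2{|\xi-u_a|}.
\]
Thus $f_a$ is bounded in $L^{5/2}$ on $\{|\xi|\le4\}$, and $f_a^2$ is uniformly integrable there.

For $|\xi|\ge4$ we have $|y|\ge\frac34|a||\xi|$ and $|y-a|\ge\frac12|a||\xi|$. The inequality $|W_a(y)|\le g|a|/(|y||y-a|)$ then gives $|f_a(\xi)|\le3|\xi|^{-2}$. By Vitali's theorem and dominated convergence, $\int f_a^2\to\int\omega^2=4\pi$. \qed

\end{document}
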